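# Near-linear time decoding of the color code up to half the distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Union-Find decoder corrects $t$ erasures and $s$ errors on a surface code of distance $d$ whenever $t+2s<d$, in time $O(n\alpha(n))$. We obtain the same optimal guarantee for the triangular color code on the hexagonal lattice, with a deterministic algorithm of worst-case complexity $O(n\log^2 n)$. Minimum-weight decoding of this code is NP-hard, matching decoders fail on errors of weight about $3d/7$, and known approximation schemes guarantee only $(1-\delta)d/2$. Our decoder approximates the lightest correction in each logical class, with an error proportional to the amount by which the two optimal weights together exceed the distance. For surface codes on arbitrary graphs, we also reduce the cost of the guarantee $t+2s<d$ to $O(n)$.

## Introduction

A code of distance $d$ can correct $t$ erased qubits and $s$ further errors as long as $t+2s<d$. For surface codes, the Union-Find decoder of Delfosse and Nickerson [1] reaches this bound in almost-linear time. It can be applied to color codes [2] by projection onto surface codes [3]. However, on the triangular color code, the standard planar layout, decoders based on projection lose part of the distance.

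The restriction decoder is believed to correct about $d/3$ errors on this code [4]. The Möbius decoder [5] and the concatenated matching decoder [6] fail on errors of weight about $3d/7$. A variant of the former has been checked to reach $(d-1)/2$ for $d\le13$ [5]. Exact minimum-weight decoding is NP-hard [7, 8], although random instances at vanishing noise are tractable [9]. Walters [10] and Gu, Wang and Kubica [11] gave approximation schemes. A $(1+\delta)$-approximation corrects fewer than $d/(2+\delta)$ errors, so reaching the full radius this way requires $\delta=O(1/d)$, where the running times are exponential.

In this work we reach the full radius, erasures included, in time $O(n\log^2n)$ (Table 1). The two logical classes are hard to tell apart only when their best corrections differ by a logical operator of nearly minimum weight. Such an operator consists of three almost straight legs. We optimize exactly along the straight parts and approximate only where the operator wastes qubits. The waste then pays for the approximation error.

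**Table 1.** Decoders for the triangular hexagonal color code.

| Decoder | Errors corrected | Worst-case time |
|---|---|---|
| Restriction [4] | about $d/3$ (conjectured) | polynomial |
| Möbius [5], concatenated [6] | at most about $3d/7$ | polynomial |
| Approximation [10] | $(1-\delta)d/2$ | $n^{O(1/\delta)}$ |
| Approximation [11], randomized | $(1-\delta)d/2$ | $n(\log n)^{O(1/\delta)}$ |
| Approximation [11], deterministic | $(1-\delta)d/2$ | $n^2(\log n)^{O(1/\delta)}$ |
| This work, deterministic | $(d-1)/2$, and $t+2s<d$ | $O(n\log^2 n)$ |

Two ideas are borrowed. One subroutine uses Arora's dissection [12], which was first applied to decoding in [10, 11]. Measuring error against the excess over a shortest path, and treating straight and winding parts separately, comes from work on orienteering [13, 14].

Section 1 describes the code, Section 2 outlines the decoder and Section 3 proves its guarantee. Section 4 constructs the main subroutine. Section 5 gives the linear-time surface code decoder, and Section 6 discusses consequences and limitations. The dissection is treated in the Appendix.

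## 1 Background – the color code

**The color code:** Let $d\ge3$ be odd and put $M=3(d+1)/2$. A *point* is a vector $y\in\mathbb Z^3$ with $y_1+y_2+y_3=M$. Distances are in the maximum norm, points at distance 1 are *neighbors*, and $B(z,\ell)$ is the ball of radius $\ell$ about $z$.

A point is a *site* if $y_1-y_2\equiv1 \pmod 3$. Exactly one coordinate $y_c$ of a site is divisible by 3, and $c$ is its *color*. Two sites of the same color are congruent modulo 3. The sites form a triangular lattice. Every other point is the center of one of its triangles and has one neighboring site of each color.

Let $T$ be the set of points whose coordinates are all at least 1. The sites in $T$ are the *checks*, and the other $n=(3d^2+1)/4$ points of $T$ are the *qubits*. A check acts on its four or six neighboring qubits. A site that neighbors a qubit but is not a check has $y_c=0$, where $c$ is its color. We call it a *boundary site*.

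Sets are added modulo 2. The syndrome $\partial X$ of a set of qubits $X$ consists of the checks with an odd number of neighbors in $X$. We use the standard facts about this code [2]. A set with empty syndrome is a stabilizer if its size is even and a *logical operator* if its size is odd. The smallest logical operator has size $d$, and the set of all qubits is a logical operator.

**Strings:** If $u$ is a site and $v=\mathbf e_i-\mathbf e_j$, the pair $\{u+v,u+2v\}$ flips only the sites $u$ and $u+3v$. Concatenating such pairs with every coordinate monotone, we can join two checks of the same color at distance $\ell$ by a *string* of $2\ell/3$ qubits. A string has even size.

**Error model:** We consider $Z$ errors, since $X$ errors are corrected in the same way. A known set $\varepsilon$ of $t$ qubits is erased. The error $E$ is arbitrary on $\varepsilon$ and contains $s$ other qubits. We write $w(X)=|X\setminus\varepsilon|$, so that $w(E)=s$.

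**Error correction:** The decoder receives $\varepsilon$ and $\sigma=\partial E$. A *correction* is a set $F$ with $\partial F=\sigma$, and its *class* is $|F|\bmod2$. Decoding succeeds if $F$ has the class of $E$.

Some correction can be found in time $O(n)$: sweep the checks of each color $c$ by decreasing $y_c$, pushing each flipped check one step toward its boundary. The complement of this correction is a correction of the other class. Running times refer to a RAM with $O(\log n)$-bit words.

## 2 Excess decoder for color codes

Let $w_k$ be the minimum of $w$ over corrections of class $k$, and define the *excess*
$$\eta^*=w_0+w_1+t-d .$$
Optimal corrections of the two classes sum to a logical operator of size at most $w_0+w_1+t$, so $\eta^*\ge0$. The excess is the approximation error that we can afford.

**Lemma 1 (tolerable error).** *Let $F_0,F_1$ be corrections of classes 0 and 1 with $w(F_0)+w(F_1)\le w_0+w_1+\eta^*$. If $t+2s<d$, the one with smaller $w$ has the class of $E$.*

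*Proof.* Let $E$ have class $k$. Then $w_k\le s$, so $d-t>2w_k$. Hence
$$w(F_{1-k})\ge w_{1-k}=d-t+\eta^*-w_k>w_k+\eta^*\ge w(F_k).\qquad\square$$

We find such a pair by repeated improvement. A *signed weight* is a function $\mu$ from qubits to $\{-1,0,1\}$, extended to sets by summation. For a correction $F$, let $\mu_F$ be $0$ on $\varepsilon$, $-1$ on $F\setminus\varepsilon$ and $+1$ elsewhere. Then
$$w(F+X)=w(F)+\mu_F(X).$$
Call a logical operator *irreducible* if no proper subset of it is a logical operator. The decoder uses two subroutines, each with a fixed accuracy $\delta>0$.

**Lemma 2 (Solve).** *Given a signed weight $\mu$, a ball of radius $\ell\ge1$, a set $\tau$ of $O(1)$ checks and a parity $\pi$, call a set of qubits feasible if it lies in the ball, has syndrome $\tau$ and has size $\pi$ modulo 2. In time $O(\ell^2)$ one can find a feasible $X$, if there is one, such that*
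$$\mu(X)\le\mu(S)+\delta|S|\quad\text{for every feasible }S.$$

**Lemma 3 (Search).** *Given a signed weight $\mu$ and an integer $\eta\ge0$, one can find in time $O(n\log n)$ a logical operator $Y$ such that*
$$\mu(Y)\le\mu(\Gamma)+\delta(\eta+1)$$
*for every irreducible logical operator $\Gamma$ with $|\Gamma|\le d+\eta$.*

Lemma 2 would give an error of order $\delta d$ for $\Gamma$. In Lemma 3 the error does not depend on $d$.

> **Algorithm 1: Excess decoder**
>
> **Input:** the erasure $\varepsilon$ and the syndrome $\sigma$. **Output:** a correction.
>
> 1. Let $F_0,F_1$ be any corrections of classes 0 and 1.
> 2. Repeat steps 3–5 $\lceil\log_{4/3}(n/\delta)\rceil$ times.
> 3. Set $\eta=w(F_0)+w(F_1)+t-d$.
> 4. For $k=0,1$, let $X_k$ be the output of Solve on the whole code with weight $\mu_{F_k}$, empty syndrome and even parity. Let $Y_k=\mathrm{Search}(\mu_{F_k},\eta)$.
> 5. Replace $\{F_0,F_1\}$ by whichever of the two pairs $\{F_k+X_k,\ F_k+Y_k\}$ has smaller total weight $w$.
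> 6. Return the one of $F_0,F_1$ with smaller $w$.

## 3 Decoder Performance

**Theorem 1.** *For fixed $\delta\le1/10$, Algorithm 1 runs in time $O(n\log^2n)$. On every input, its final pair satisfies*
$$w(F_0)+w(F_1)\le w_0+w_1+9\delta(\eta^*+1).$$
*In particular, it corrects every combination of $t$ erasures and $s$ errors with $t+2s<d$.*

*Proof.* There are $O(\log n)$ rounds, each costing $O(n\log n)$.

Put $\Delta=w(F_0)+w(F_1)-w_0-w_1$, so that $\eta=\eta^*+\Delta$. In a given round, choose $k$ with $w(F_k)-w_k\le\Delta/2$, and write $\mu=\mu_{F_k}$. Let $F^*$ be an optimal correction of class $1-k$. The logical operator $\Lambda=F^*+F_k$ satisfies
$$|\Lambda|\le w_{1-k}+w(F_k)+t\le d+\eta,\qquad \mu(\Lambda)=w_{1-k}-w(F_k).$$
Let $\Gamma\subseteq\Lambda$ be an irreducible logical operator. Then $S=\Lambda\setminus\Gamma$ is a stabilizer, and $|S|\le\eta$ because $|\Gamma|\ge d$. By Lemmas 2 and 3,
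$$w(F_k+X_k)+w(F_k+Y_k)\le 2w(F_k)+\mu(S)+\mu(\Gamma)+2\delta(\eta+1)=w(F_k)+w_{1-k}+2\delta(\eta+1).$$
The new value of $\Delta$ is therefore at most
$$\tfrac12\Delta+2\delta(\eta^*+\Delta+1)\le\tfrac34\Delta+2\delta(\eta^*+1).$$
Starting from a correction and its complement, we have $\Delta\le n$ initially. At the end, $\Delta\le\delta+8\delta(\eta^*+1)\le9\delta(\eta^*+1)$. Since $\Delta$ is an integer and $9\delta<1$, we get $\Delta\le\eta^*$, and Lemma 1 applies. $\square$

## 4 Achieving near-linear complexity

This section proves Lemma 3. Fix an irreducible logical operator $\Gamma$ with $|\Gamma|\le d+\eta$, and write $\bar\eta=\eta+1$. Except in counts of states, edges and operations, constants hidden by $O(\cdot)$ are absolute.

### 4.1 The shape of a light logical operator

At each check, split the neighboring qubits of $\Gamma$ into pairs, and give these pairs the color of the check. Paired qubits are at distance at most 2. Each component of the resulting graph has empty syndrome and some component has odd size, so the graph is connected by irreducibility.

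The pairs of color $c$ cover all of $\Gamma$ except the qubits next to a boundary site of color $c$. As $|\Gamma|$ is odd, such a qubit exists, and it has $y_c=1$.

**Lemma 4 (three legs).** *There is a qubit $p\in\Gamma$ and, for each color $c$, a sequence $p=q_0,q_1,\dots,q_{\lambda_c}$ of distinct qubits of $\Gamma$, called leg $c$, such that*
$$\|q_i-q_j\|\le\tfrac32|i-j|+7\qquad\text{and}\qquad y_c(q_{\lambda_c})\le3 .$$
*Different legs share only $p$.*

*Proof.* The pairs of colors 1 and 2 split $\Gamma$ into paths and cycles, which we call *chains*. A chain has odd size exactly when it is a path from the boundary of color 1 to the boundary of color 2. Some chain is odd.

The sites along a chain alternate in color. Consecutive sites are at distance at most 2. Sites two steps apart have the same color, so their distance is a multiple of 3 and hence at most 3. It follows that qubits $m$ steps apart on a chain are at distance at most $\frac32m+1$.

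Take a shortest sequence of chains $A_0,\dots,A_r$ such that $A_0$ is odd, consecutive chains are joined by a pair of color 3, and $A_r$ contains a qubit next to the boundary of color 3. The chains are distinct and $A_1,\dots,A_r$ are even. Let $p$ be the qubit through which we leave $A_0$, toward $A_1$ or the boundary. Legs 1 and 2 are the two parts of $A_0$ starting at $p$.

For $i\ge1$, take a stretch of $A_i$ from the qubit where we enter to the qubit where we leave. If its size is odd, extend it by one qubit at an end, which is possible because $A_i$ is even. Leg 3 is the concatenation of these stretches.

For a stretch of even size $m$, the entry and exit sites of color 3 are at distance at most $\frac32(m-1)+3$. This distance and $\frac32m$ are both multiples of 3, so the distance is at most $\frac32m$. A qubit followed by $m'$ others in its stretch is within $\frac32m'+\frac72$ of the exit site, and the same bound holds toward the entry site. Adding these estimates proves both claims for leg 3. $\square$

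**The legs are almost straight:** Lemma 4 gives $y_c(p)\le\frac32\lambda_c+10$, and the three coordinates of $p$ sum to $\frac32(d+1)$. Comparing with $|\Gamma|\le d+\eta$, we find that $\lambda_c\le\frac23y_c(p)+O(\bar\eta)$ and that only $O(\bar\eta)$ qubits of $\Gamma$ lie on no leg. Call these qubits *stray*. By connectivity, each is within $O(\bar\eta)$ of a leg.

For $i\le j$ on leg $c$, define the *deficit*
$$D(i,j)=\tfrac32(j-i)-\big(y_c(q_i)-y_c(q_j)\big).$$
It is additive and at least $-7$, and $D(0,\lambda_c)=O(\bar\eta)$. Hence every deficit is $O(\bar\eta)$. Since the coordinates have constant sum, Lemma 4 also gives, for $c'\ne c$,
$$y_{c'}(q_j)-y_{c'}(q_i)\ge-D(i,j)-7 .$$
Thus, up to $O(\bar\eta)$, coordinate $c$ falls at rate $3/2$ along leg $c$ and the other two coordinates never fall.

Let $h$ be the least power of two above $C_0\bar\eta$, for a large absolute constant $C_0$. Comparing each stray qubit with a nearby leg qubit gives two facts.

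- **(A)** A qubit $q\in\Gamma$ with $y_c(q)\le y_c(p)-h$ is stray or on leg $c$, and $y_{c'}(q)\ge y_{c'}(p)-h$ for $c'\neq c$. If also $q'\in\Gamma$ and $y_c(q')\le y_c(q)$, then $y_{c'}(q')\ge y_{c'}(q)-h$.
- **(B)** Only $O(h)$ qubits of $\Gamma$ satisfy $y_c\ge y_c(p)-5h$ for all three colors.

**Good levels:** We use the elementary covering lemma: any finite family of intervals has a disjoint subfamily covering at least a third of its union.

Call a qubit *irregular* if it is stray, or if it is a qubit $q_i$ of some leg $c$ for which there is a $j$ with $|i-j|\ge20$ and $|y_c(q_i)-y_c(q_j)|\le6$. An index interval of this kind, of length $L\ge 20$, has deficit at least $\frac32L-6$. For a disjoint family of them, each complementary interval has deficit at least $-7$, so $\sum(\frac32L-13)=O(\bar\eta)$. The covering lemma shows that there are $O(\bar\eta)$ irregular qubits.

For a color $c$, we call the value of $y_c$ the *level*. Level $a$ is *good* if, for every $m\ge1$, at most $m/4$ irregular qubits have $|y_c-a|\le m$. By the covering lemma again, $O(\bar\eta)$ levels are not good. We take $C_0$ large enough that there are fewer than $h$.

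A good level $a\le y_c(p)-4h$ has two properties.

- **(C)** The qubits of $\Gamma$ with $|y_c-a|\le3$ are within $O(1)$ of each other.
- **(D)** For $1\le m\le h$, only $O(m)$ qubits of $\Gamma$ have $|y_c-a|\le m$.

Indeed, by (A), the qubits in question that are not irregular lie on leg $c$. Any two of them within 6 levels have indices differing by less than 20. No irregular qubit is within 3 levels of $a$, and at most $m/4$ are within $m$ levels.

**Cutting $\Gamma$ into pieces:** If $y_c(p)>5h$, choose a good level $a_c$ with $y_c(p)-5h<a_c\le y_c(p)-4h$. Otherwise put $a_c=1$. *Arm* $c$ is the part of $\Gamma$ with $y_c<a_c$, and the *core* is what remains after removing the arms. The arms are disjoint by (A). The core lies within $O(h)$ of $p$ and has size $O(h)$ by (B).

The *cuts* of a nonempty arm $c$ are level 1 and the good levels in $[2,a_c]$. For a cut $a$, write
$$\Gamma_a=\Gamma\cap\{y_c<a\},\qquad\tau_a=\partial\Gamma_a .$$
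Let $a>1$. By connectivity, $\Gamma$ has qubits within two levels of the cut on both sides. Every check of $\tau_a$ has neighbors in $\Gamma$ on both sides. By (C), all these qubits and checks are within $O(1)$ of one point $z_a\in T$ of level $a$. For $a=1$ we have $\tau_1=\emptyset$, and we let $z_1$ be a qubit of $\Gamma$ at level 1.

Consecutive cuts $a>a'$ bound a *piece* $P=\Gamma_a\setminus\Gamma_{a'}$ of *length* $\ell=a-a'$. The levels strictly between them are not good, so
$$\ell\le h,\qquad\sum_{\text{pieces with }\ell>1}\ell=O(h).\tag{1}$$
By (D), $|P|=O(\ell)$. A path in the pairing graph can leave $P$ only near $z_a$ or, when $a'>1$, near $z_{a'}$. Some path runs from $p$ to $z_1$. Therefore $P$ and $z_{a'}$ lie within $O(\ell)$ of $z_a$.

### 4.2 Implementation

Search assembles a logical operator from pieces of this shape by shortest paths. It knows $h$ but not $\Gamma$. If $h>M$, then $|\Gamma|=O(\bar\eta)$ and one call to Solve with a smaller accuracy parameter suffices. So assume $h=2^J\le M$.

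Let $\rho$ be an absolute constant such that $\tau_a\subseteq B(z_a,\rho)$ always holds and every ball of radius $\rho$ centered in $T$ contains checks of all three colors. Let $K$ be a large absolute constant. Solve is called with a small accuracy $\gamma$, which is chosen last.

**Private regions:** Two pieces must not both profit from the same negative qubit. For a region $U$, let $\mu_U$ equal $\mu$ on $U$ and $+1$ elsewhere. If the regions $U_i$ are disjoint, then
$$\mu\Big(\sum_iX_i\Big)\le\sum_i\mu_{U_i}(X_i).\tag{2}$$
To see this, consider one qubit. If it occurs in just one $X_i$, use $\mu\le\mu_{U_i}$. If it occurs in two, it contributes 0 on the left and at least $-1+1$ on the right. If it occurs in more, it contributes at least 1 on the right.

**Grids:** For $0\le j\le J$, put $g_j=\lceil\gamma2^j\rceil$. Grid $j$ of color $c$ consists of the points of $T$ with $y_c\equiv y_{c+1}\equiv1\pmod{g_j}$, colors being taken cyclically. Suppose a grid level in $[1,M-2]$ is within $g_j$ of the level of $z\in T$. Then it contains a grid point within $3g_j$ of $z$, obtained by rounding $y_{c+1}$ down.

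**States:** A *state* of color $c$ is a tuple $(z,\tau,\pi,b)$, where:

- $z\in T$, and $\tau$ is a set of checks in $B(z,\rho)$;
- $\pi$ is a parity;
- the *lane* $b$ has an entry $b_{c'}\in\{1,1+h,1+2h,\dots\}$ for each $c'\ne c$, with $|b_{c'}-y_{c'}(z)|\le Kh$.

There are $O(n)$ states. A state is *terminal* if $y_c(z)=1$, $\tau=\emptyset$ and $\pi=0$.

**Edges:** An edge from $(z,\tau,\pi,b)$ to $(z',\tau',\pi',b')$ requires $y_c(z')<y_c(z)$ and $b'\ge b$ entrywise. It carries a set $X$ with $\partial X=\tau+\tau'$ and $|X|\equiv\pi+\pi'$. For each scale $j$ there are two kinds of edges.

- A *window* has $z,z'$ on grid $j$ and $\|z-z'\|\le K2^j$. Its private region is
$$U=\{y:\ y_c(z')\le y_c<y_c(z),\ \ y_{c'}\ge b_{c'}\text{ for }c'\ne c\}.$$
Its set $X$ is found by Solve in $B(z,K2^j)$ with weight $\mu_U$, and its cost is $\mu_U(X)$. The edge is omitted if there is no feasible set.
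- A *link* has $z$ or $z'$ on grid $j$, $\|z-z'\|\le Kg_j$ and $\pi=\pi'$. It requires that $\tau+\tau'$ have an even number of checks of each color. Its set is a sum of strings pairing these checks, and its cost is their total length. Its private region is empty.

**Hubs:** A *hub* is a triple of states $(z^c,\tau^c,\pi^c,b^c)$, one of each color. Their points lie on grid $J$ and within $Kh$ of $z^1$, and their lanes satisfy
$$b^c_{c'}\ge y_{c'}(z^{c'})\qquad\text{for all }c'\ne c.\tag{3}$$
The private region is $U=\{y: y_c\ge y_c(z^c)\text{ for all }c\}$. The hub's set is found by Solve in $B(z^1,Kh)$ with weight $\mu_U$, syndrome $\sum\tau^c$ and parity $1+\sum\pi^c$. Its cost is the $\mu_U$-weight of that set. Infeasible hubs are omitted.

Search picks a hub, and a path from each of its three states to a terminal state, with minimum total cost. It returns the sum $Y$ of all the sets they carry.

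### 4.3 Proof of Lemma 3

**The output is valid:** Syndromes and parities telescope along the paths, so $Y$ has empty syndrome and odd size.

Private regions on the path of color $c$ occupy disjoint ranges of levels, all below $y_c(z^c)$. Since lanes do not decrease, (3) shows that these regions satisfy $y_{c'}\ge y_{c'}(z^{c'})$ for $c'\ne c$. So they avoid the regions of the other two paths and of the hub. By (2), $\mu(Y)$ is at most the total cost.

**Some choice is cheap:** To each cut $a>1$ assign the state
$$v_a=(z_a,\ \tau_a,\ |\Gamma_a|\bmod2,\ b(a)).$$
Here $b_{c'}(a)$ is the largest of $1,1+h,\dots$ that does not exceed the minimum of $y_{c'}$ on $\Gamma_a$. These lanes do not decrease as $a$ falls. By (A), they are within $O(h)$ of the coordinates of $z_a$, and $b_{c'}(a)\ge y_{c'}(p)-2h$. Cut 1 gets the terminal state at $z_1$ with the lane of the preceding cut.

Consider a piece $P$ of length $\ell$ between cuts $a>a'$. Let $j$ be least with $2^j\ge\ell$, and put $g=g_j$.

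*Case $g=1$.* There is a window from $v_a$ to $v_{a'}$ for which $P$ is feasible and lies in the private region. Its cost is at most $\mu(P)+\gamma|P|$. If $\ell=1$, then $\gamma|P|<1$ for small $\gamma$, so by integrality the cost is at most $\mu(P)$.

*Case $g>1$.* Here $g\le4\gamma\ell<\ell/3$. Choose grid levels in $[a-g,a)$ and $(a',a'+g]$, using level 1 for the second one if $a'=1$. On these levels choose grid points within $3g$ of $z_a$ and $z_{a'}$.

Place states $u$ and $u'$ at these points, both with lane $b(a)$ and with the parities of $v_a$ and $v_{a'}$. Give each of them one nearby check for each color that occurs an odd number of times in $\tau_a$ or $\tau_{a'}$, respectively. We use the path
$$v_a\xrightarrow{\ \text{link}\ }u\xrightarrow{\ \text{window}\ }u'\xrightarrow{\ \text{link}\ }v_{a'}.$$
If $a'=1$, then $u'$ is already terminal and the last link is omitted.

The links cost $O(g)$. Adding their sets to $P$ gives a set $S$ of size $O(\ell)$ that is feasible for the window. Qubits of $P$ outside the window's private region $U$ lie within $g$ levels of a good cut, so by (D) there are $O(g)$ of them. Hence $\mu_U(S)\le\mu(P)+O(g)$, and the whole path costs at most $\mu(P)+O(\gamma\ell)$.

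*The core.* Put $g=g_J$. For a nonempty arm $c$, the hub uses $v_{a_c}$ itself if $g=1$. Otherwise it uses a state built as above, at a grid level in $(a_c,a_c+g]$, with lane $b(a_c)$ and a link to $v_{a_c}$. For an empty arm it uses a terminal grid state within $O(h)$ of $p$, whose lane is obtained by rounding the coordinates of $p$ down.

The hub state of color $c'$ has level either 1 or at most $y_{c'}(p)-3h$, so (3) holds. The core plus the sets of the links is feasible for the hub. By (B) and (D), the hub and its links cost at most $\mu(\text{core})+O(\gamma h)$.

All distance conditions above hold once $K$ is a large enough absolute constant, independent of $\gamma$. Summing over the core and the pieces and using (1), the total cost is at most $\mu(\Gamma)+O(\gamma h)$. As $h=O(\bar\eta)$, a small constant $\gamma$ makes this at most $\mu(\Gamma)+\delta\bar\eta$.

**Complexity:** Grid $j$ has $O(n/g_j^2)$ points. At scale $j$ there are therefore $O(n/4^j)$ windows, each solved in time $O(4^j)$. There are $O(n)$ links at that scale, each with a cost computable in constant time. There are $O(n/h^2)$ hubs, each solved in time $O(h^2)$.

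Edges lower the level, so the graphs are acyclic. All distances to terminal states are thus found in time linear in the number of edges, even with negative costs. The total over the $O(\log n)$ scales is $O(n\log n)$. $\square$

## 5 Linear-time version of the Union-Find decoder

For surface codes, the factor $\alpha(n)$ can be removed altogether. Linear time is already available on grids and planar graphs through Gustedt's RAM data structure [15], and has been observed on average [16]. The following variant needs no disjoint-set structure and works on every graph.

Let the $n$ qubits be the edges of a connected graph, with checks on the vertices. Open boundaries are merged into one vertex, whose syndrome bit is fixed by total parity. Trivial cycles form a subspace that contains every cycle with fewer than $d$ edges.

The initial *clusters* are the components of the erasure, including isolated vertices. A cluster is odd if it contains an odd number of syndrome vertices. Initially the odd clusters are *pending*.

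> **Algorithm 2: Sequential growth**
>
> 1. While a pending cluster exists, take one as $C$ and remove its pending mark. Repeat steps 2–4 until $C$ is even.
> 2. Merge into $C$ every cluster joined to it by a grown edge, until none is left.
> 3. Mark every edge leaving $C$ as grown.
> 4. Merge into $C$ every pending cluster reached by these edges.
> 5. When no pending cluster remains, apply the peeling decoder [17] to the erased and grown edges.

**Theorem 2.** *Algorithm 2 runs in worst-case time $O(n)$ and succeeds whenever $t+2s<d$.*

*Proof.* At each start of step 2, every cluster other than $C$ is pending or even, and no grown edge leaves a pending cluster. So step 2 absorbs only even clusters, and $C$ is still odd in step 3.

Contract the initial clusters, so that pending clusters are single flagged vertices. Each cluster stores a circular list of its outgoing half-edges. Starting from one half-edge, we absorb a cluster by traversing its list and stamping the entries as belonging to $C$. An edge is internal exactly when both halves are stamped. In step 3, every entry is either deleted as internal or grown. A grown entry is internal the next time its list reaches step 3. Each entry is thus processed $O(1)$ times.

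For correctness we use the moat-packing argument of primal-dual algorithms [18]. Let $C_1,\dots,C_m$ be the values of $C$ in step 3. Their boundaries are disjoint and contain no erased edge. Each boundary contains an error, because $C_i$ is odd. So $m\le s$, and at most $s-m$ errors lie outside the set $H$ of erased and grown edges.

Build a spanning forest of $H\cup E$ that contains a spanning tree of each $C_i$, by adding edges in the order of the merges. A fundamental cycle crosses the boundary of each $C_i$ at most twice. Its length is therefore at most $t+2m+(s-m)\le t+2s<d$. Hence every cycle in $H\cup E$ is trivial. All final clusters are even, so peeling finds a correction in $H$, and it is equivalent to $E$. $\square$

We claim no threshold for this growth order. It can serve as a fallback: run the decoder of [1] for a fixed multiple of $n$ steps, and call Algorithm 2 if it has not finished.

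## 6 Application to Quantum Computing

Running Algorithm 1 on both syndromes corrects arbitrary Pauli errors and erasures with $t+2s<d$.

This guarantee can be added to any color code decoder without changing its threshold. Every error with $t+2s<d$ has $|\sigma|<3d$. Use Algorithm 1 on such syndromes and the given decoder on all others. Under independent phase flips at a fixed rate $0<p_Z\le1/2$, the $\Theta(n)$ checks of one color have disjoint supports, and each is flipped with probability at least $p_Z$. So $|\sigma|<3d$ has probability $e^{-\Omega(n)}$, and the failure probability changes by at most this amount.

Theorem 1 also gives a faster approximation scheme for this code. Without erasures, let $w_{\min}=\min(w_0,w_1)$. Adding a logical operator of size $d$ to an optimal correction shows that $\eta^*\le2w_{\min}$. The output then has weight at most $(1+27\delta)w_{\min}$. The algorithm is deterministic, and the exponent of its logarithm does not depend on $\delta$.

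These results are asymptotic. The constant in Lemma 2 is very large, we report no simulations, and we do not propose Algorithm 1 as a practical decoder. Theorem 1 assumes perfect syndrome measurements and is proved only for the hexagonal lattice.

## Conclusion

The optimal guarantee $t+2s<d$ can be met in time $O(n)$ for every surface code and in time $O(n\log^2n)$ for the triangular hexagonal color code. The hardness of minimum-weight decoding is avoided because the approximation error is confined to places where the competing logical operator is wasteful. It remains open whether the logarithmic factors can be removed, and whether near-linear time is possible for other lattices or with faulty measurements.

## Appendix A: Proof of Lemma 2

We follow Arora [12], charging the patching to gaps between crossings in the spirit of [19]. The deterministic linear running time comes from using few portals on small squares and sharing tables among all shifts.

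**Coordinates:** Identify the sites with $\mathbb Z^2$ using the basis $(2,-1,-1)$, $(-1,2,-1)$. Each unit square consists of two triangles, which represent possible qubits. *Lines* are the horizontal and vertical lines of $\mathbb Z^2$.

The allowed qubits are the non-site points of a box $\prod_c[\alpha_c,\beta_c]$. A site is *inner* if it lies in $\prod_c[\alpha_c+1,\beta_c-1]$. Its six neighbors are then allowed and form a stabilizer, its *hexagon*. A *rim* site is a site that is not inner but has an allowed neighbor. Every coordinate $y_c$ is strictly monotone along a line. So the inner sites on a line form an interval, and the line has at most 12 rim sites.

The *flux* of a set $S$ on a line is the set of checks on the line with an odd number of neighbors in $S$ on the left or lower side. Adding the hexagon at $x$ changes the flux only on the two lines through $x$. On each, it flips $x-1$, $x$ and $x+1$.

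**Dissection:** Choose $2^J=\Theta(\ell)$ and a square of side $2^{J+1}$ whose interior contains all inner and rim sites after any shift by $(-\theta,-\theta)$, $0\le\theta<2^J$. For each $\theta$, divide the shifted square recursively into quarters. A *segment of scale* $j$ is the common side of two sibling squares of side $2^j$. For uniformly random $\theta$, a given line contains segments of scale $j$ with probability at most $2^{-j}$.

Put $r=\lceil144/\delta\rceil$, and let $j_0\ge3$ be a constant with $2^{j_0}\ge rj_0^2$. For $j\ge j_0$, let $f_j$ be the largest power of two not exceeding $2^j/(rj^2)$. Then $f_j$ divides $f_{j+1}$. The *portals* of a segment or side of length $2^j$ are the sites at multiples of $f_j$ from its ends.

**Patching:** Let $S$ be feasible. On a segment of scale $j\ge j_0$, let $I$ be the interval of inner sites at least two steps from both ends. Divide the segment into $r$ equal parts, and group the flux sites in $I$ by part.

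Let $x_1<\dots<x_m$ be one group. Let $z\ge x_m$ be the first site that is a portal or the last site of $I$. For $x=x_1,\dots,z-1$ in turn, add the hexagon at $x+1$ if the group currently has flux at $x$. This moves the group's flux into $\{z,z+1\}$ and uses at most $(x_m-x_1)+f_j$ hexagons.

Do this for all groups on all segments, always starting from the flux of $S$, and call the result $S'$. The operations do not interfere. A hexagon centered in $I$ affects another segment only within one step of that segment's end, hence outside its own interval $I$. The set $S'$ is feasible.

There are at most $6|S|$ pairs consisting of a line and a flux site of $S$ on it. Charge each pair $f_j$ hexagons, where $j$ is the scale of its segment. Also charge it the gap $G$ to the preceding flux site on the line, provided $G\le2^j/r$. These charges cover all hexagons used, and the expected charge per pair is at most
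$$\sum_{j\ge j_0}2^{-j}f_j+\sum_{j:\,2^j\ge rG}2^{-j}G\le\frac4r .$$
A hexagon has six qubits. So for some shift $|S+S'|\le144|S|/r$, and therefore $\mu(S')\le\mu(S)+\delta|S|$.

**Dynamic program:** The *state* of a set $X$ in a square $R$ consists of the parity of $|X\cap R|$ and the part of $\partial(X\cap R)$ on the boundary of $R$. All states are allowed for squares of side less than $2^{j_0}$.

For side $2^j$ with $j\ge j_0$, a state is allowed if it has at most $8r+60+|\tau|$ checks, each of which is in $\tau$ or within three steps of a portal or rim site on the same line. Only $O(rj^2)$ sites qualify, so there are $j^{O(1)}$ allowed states, with an exponent depending on $\delta$.

The set $S'$ has an allowed state in every square. Indeed, each side of $R$ lies on the outer boundary or in a segment of scale at least $j$. Away from the corners, the state on that side is the flux of $S'$, up to $\tau$. After patching, the flux on a segment has at most $2r+14$ sites other than its endpoints, all of the stated kind.

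For each square and allowed state, compute the minimum of $\mu$ over subsets of the square that have this state, agree with $\tau$ at interior checks, and have allowed states in all subsquares. Trying all combinations of states of the four children takes time $j^{O(1)}$ per square.

A table depends only on its square, not on the shift that produced it. Over all shifts there are $O(2^j\cdot4^{J-j})$ distinct squares of side $2^j$. The total time is
$$O\Big(4^J\sum_j2^{-j}(j+1)^{O(1)}\Big)=O(\ell^2).$$
We return the best feasible set over all shifts. Its signed weight is at most $\mu(S')\le\mu(S)+\delta|S|$ for every feasible $S$. $\square$
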